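\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\E{\mathbb{E}} \def\P{\mathbb{P}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\CA{\mathcal{A}} \def\CF{\mathcal{F}} \def\CG{\mathcal{G}}
\def\CH{\mathcal{H}} \def\CX{\mathcal{X}}
\def\veps{\varepsilon} \def\la{\langle} \def\ra{\rangle}

\begin{document}
\title{Characterization of the invariant measures of the random average process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the invariant measures of the discrete-time random average process on $\Z^d$ with zero mean drift, without any growth, moment or translation-invariance assumption. For non-degenerate weights, the extremal invariant measures of the surface seen from the origin correspond one-to-one to the polynomials, taken modulo constants, with constant discrete Laplacian and degree smaller than $1+d/2$. Thus hyperplanes give all the equilibria exactly when $d\le 2$. A necessary and sufficient condition is found for an arbitrary initial surface to converge to a given extremal equilibrium. For any drift, the invariant measures that are translation invariant, or of polynomial growth, are also classified.
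\end{abstract}
\maketitle

\section{Introduction}
The random average process, introduced by Ferrari and Fontes \cite{FF}, describes a surface whose heights are repeatedly replaced by random convex combinations of the neighbouring heights. It is one of the basic linear interacting systems (cf.\ Chapter IX of \cite{Lig}), and its fluctuations have been studied in \cite{BRS,FF,FMV,FPZ}. As a rule, one fixes a special initial surface and follows its evolution. Two questions of the ergodic theory of the model have, to the best of the writer's knowledge, remained unanswered even in dimension one. What are all the invariant measures? Which initial surfaces relax to a given extremal one? Both are answered here when the mean drift vanishes. For arbitrary drift, the first is answered among translation-invariant measures and among measures of polynomial growth.

To define the model, let $\Lambda\subset\Z^d$ be finite and let $u=(u(z))_{z\in\Lambda}$ be a random probability vector with $p(z):=\E u(z)>0$. Given independent copies $u_{n,x}$ of $u$, for $n\in\Z$ and $x\in\Z^d$, a surface $h_n\colon\Z^d\to\R$ evolves according to
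\begin{equation}\label{model}
h_n=U_nh_{n-1},\qquad U_nh(x):=\sum_{z\in\Lambda}u_{n,x}(z)h(x+z).
\end{equation}
Write $P:=\E U_n$ for the averaged operator and $v:=\sum_z zp(z)$ for the mean drift. As in \cite{BRS}, it is assumed throughout that
\begin{equation}\label{basic}
\Lambda-\Lambda\ \text{generates }\Z^d,\qquad \P\{\max_z u(z)<1\}>0.
\end{equation}
These conditions exclude periodicity and the voter model. The randomness of one update is measured by
\[
\Gamma h(x):=\mathrm{Var}\,(U_1h(x)).
\]
The results are most explicit when the weights are non-degenerate, in the sense that
\begin{equation}\label{nd}
\Gamma h\equiv0\ \text{ only if $h$ is constant.}
\end{equation}
This holds whenever the covariance matrix of $u$ has its maximal rank $|\Lambda|-1$, as for Dirichlet weights.

The earlier results are existence statements. In \cite{FF} it is proved that the process started from a hyperplane, and seen from the height at the origin, converges to an invariant measure. The scaling limits of these measures are found in \cite{FPZ}. Parabolic initial surfaces are studied in \cite{FMV}, where they yield an invariant measure for $d\geq5$. For $d=1$ and beta weights, \cite{BRS} exhibits invariant measures with independent gamma increments, and points out how little is known in general. Classification theorems do exist for related models, under moment bounds. Seppäläinen and Zhai \cite{SZ} treat the harness process, where the noise is additive and every harmonic function produces an invariant measure. Chen \cite{Chen} treats the multiplicative stochastic heat equation at weak disorder.

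For \eqref{model} the answer is of a different kind, because the noise grows with the slope of the surface. When $v=0$ and \eqref{nd} holds, it will be proved that stationarity alone forces polynomial growth, and that only a finite-dimensional space of harmonic profiles survives.

Subsection \ref{sec:rep} gives a representation of the process, and Subsection \ref{sec:main} states the new results. They are proved in Section \ref{sec:proofs} by means of three lemmas. The main one is Lemma \ref{L3}, which allows one to pass from tightness to second moments. Appendix \ref{appA} proves the lemmas, and Appendix \ref{appB} contains an example with non-zero drift.

\section{Preliminaries and statement of the main results}
The process of the heights and the process seen from the origin are treated together, with the help of an index $j\in\{0,1\}$. Put $\CX_0:=\R^{\Z^d}$ and let $\CX_1$ be its quotient by the constants. Let $\CF_0$ be the space of finitely supported functions, and $\CF_1$ the subspace of those with zero sum. Convergence in $\CX_j$ means convergence of $\la f,h\ra:=\sum_x f(x)h(x)$ for every $f\in\CF_j$. The operators $U_n$ and $P$ act on $\CX_j$. They act on $\CF_j$ from the right, through $\la fU_n,h\ra=\la f,U_nh\ra$.

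\subsection{Representation of the process}\label{sec:rep}
Diagonalizing the covariance matrix of $u$, one writes $u-p=\sum_i\zeta_iw_i$. Here the sum is finite, $w_i\in\CF_1$, and the $\zeta_i$ are bounded, centred and orthonormal. The operators $D_ih(x):=\sum_z w_i(z)h(x+z)$ commute with $P$, and there is a constant $\kappa\geq1$ such that
\begin{equation}\label{gamma}
\Gamma h=\sum_i(D_ih)^2,\qquad |(U_n-P)h|\le\kappa(\Gamma h)^{1/2},\qquad \Gamma P^mh\le P^m\Gamma h .
\end{equation}
For $f\in\CF_j$ and $f_k:=fU_n\cdots U_{n-k+1}$, with $f_0=f$, telescoping gives
\begin{equation}\label{rep}
\la f,U_n\cdots U_1h\ra=\la f,P^nh\ra+\sum_{k=1}^n\sum_y f_{k-1}(y)\,\big((U_{n-k+1}-P)P^{n-k}h\big)(y).
\end{equation}
When ordered first by $k$ and then by $y$, the summands are martingale differences, and the two factors of each are independent. Hence the variance of \eqref{rep} equals
\begin{equation}\label{var}
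\sum_{k=1}^n\sum_y\E[f_{k-1}(y)^2]\;\Gamma P^{n-k}h(y).
\end{equation}
For hyperplanes, this is the martingale used in \cite{FF}.

Let $\CH_j$ be the set of all $H\in\CX_j$ such that every $D_iH$ is a polynomial with $PD_iH=D_iH$, and
\begin{equation}\label{adm}
\sum_{k\geq1}k^{-d/2-j}\,P^k\Gamma H(0)<+\infty.
\end{equation}
Since $D_iPH=D_iH$, the operator $P$ maps $\CH_j$ into itself. For $H\in\CH_j$ put
\begin{equation}\label{chi}
\chi^H_m:=\sum_{k\geq1}U_m\cdots U_{m-k+2}\,(U_{m-k+1}-P)H\qquad(m\in\Z).
\end{equation}
The $n$-th partial sum equals $U_m\cdots U_{m-n+1}H-P^nH$. It will be seen that the series converges in $\CX_j$, almost surely and in $L^2$. The law of $H+\chi_0^H$ is denoted by $\mu_H$. If $PH=H$ in $\CX_j$, then $\mu_H$ is the weak limit of the process started from $H$.

\subsection{New results}\label{sec:main}
The first theorem gives the complete list of equilibria in the non-degenerate driftless case.

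\begin{theorem}\label{T1}
Suppose that $v=0$ and that \eqref{nd} holds. A probability measure on $\CX_j$ is invariant if and only if it equals $\int\mu_H\,\pi(dH)$, where $\pi$ is a probability measure on the space of polynomials $H$ satisfying
\[
\begin{array}{lll}
PH=H, & \deg H<d/2 & \text{if } j=0,\\
PH-H\ \text{is constant}, & \deg H<1+d/2,\quad H(0)=0 & \text{if } j=1.
\end{array}
\]
The measure $\pi$ is unique, and the $\mu_H$ are the extremal invariant measures.
\end{theorem}
\begin{proof} See Subsection \ref{pT1}. \end{proof}

This follows from two results that do not require \eqref{nd}. Call a surface $h$ \emph{moderate} if
\[
\|h\|_\alpha:=\sup_y\,(1+|y|)^{-\alpha}\,\Gamma h(y)<+\infty\quad\text{for some }\alpha>0,
\]
and call a measure moderate if it is carried by moderate surfaces.

\begin{theorem}\label{T2}
For any $v$, the map $\pi\mapsto\int\mu_H\,\pi(dH)$ is a bijection from the $P$-invariant probability measures on $\CH_j$ onto the moderate invariant probability measures on $\CX_j$.
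\end{theorem}
\begin{proof} See Subsection \ref{pT2}. \end{proof}

\begin{theorem}\label{T3}
Let $\mu$ be an invariant probability measure on $\CX_j$.
\begin{itemize}
\item[$(i)$] If $v=0$, or if $\mu$ is translation invariant, then $\mu$ is moderate.
\item[$(ii)$] If $j=1$, \eqref{nd} holds and $\mu$ is translation invariant, then $\mu$ is a mixture of the measures $\mu_H$ with $H$ linear, whatever $v$ and $d$ are.
\end{itemize}
\end{theorem}
\begin{proof} See Subsections \ref{pT3} and \ref{pT1}. \end{proof}

The last theorem describes the domains of attraction. Nothing is assumed about the initial surface.

\begin{theorem}\label{T4}
Suppose that $v=0$, and let $H\in\CH_j$ satisfy $PH=H$ in $\CX_j$. The process started from $h\in\CX_j$ converges weakly to $\mu_H$ if and only if $P^nh\to H$ in $\CX_j$ and
\begin{equation}\label{energy}
\lim_{n\to+\infty}\ \sum_{k=1}^n k^{-d-j}\sum_y e^{-|y|/\sqrt k}\;\Gamma P^{n-k}(h-H)(y)=0 .
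\end{equation}
\end{theorem}
\begin{proof} See Subsection \ref{pT4}. \end{proof}

\begin{remark}
In Theorem \ref{T1} with $j=1$, the largest admissible degree is $\lceil d/2\rceil$. For $d=1,2$, the measures of \cite{FF} are therefore the only extremal ones. Every quadratic polynomial gives an invariant measure as soon as $d\geq3$, and harmonic cubics appear for $d\geq5$.
\end{remark}

\begin{remark}
Without \eqref{nd}, Theorems \ref{T2} and \ref{T3} reduce the problem to one about the deterministic map $P$. A finite-dimensional answer cannot be expected then: for non-random weights, every $P$-harmonic function is a fixed point.
\end{remark}

\begin{remark}
The hypothesis of Theorem \ref{T3}$(i)$ cannot be dropped. Appendix \ref{appB} gives an invariant measure of exponential growth with $v\neq0$. Such measures are not classified here, and the continuous-time process is not treated.
\end{remark}

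\section{Proofs}\label{sec:proofs}
Fix a finite set $F\subset\CF_j$ which contains $\delta_0$ if $j=0$, and contains $\delta_{e_1}-\delta_0,\dots,\delta_{e_d}-\delta_0$ if $j=1$. The positive constants $C,c$ may depend on $F$ and on the law of $u$. In the three lemmas below they do not depend on the surface. Put
\[
X_n(h):=\big(\la f,U_n\cdots U_1h\ra\big)_{f\in F},\qquad V_n(h):=\E|X_n(h)|^2,
\]
\[
a_k(y):=\sum_{f\in F}\big(fP^{k-1}(y)\big)^2,\qquad \omega_k(y):=k^{-d-j}e^{-|y-kv|/\sqrt k},
\]
and let $\CA_{k,\delta}:=\{y:\ \delta\le|y-kv|/\sqrt k\le1/\delta\}$. Finally, define
\[
B_n(h):=\sum_{k=1}^n\la a_k,\Gamma P^{n-k}h\ra,\qquad T_n(h):=\sum_{k=1}^n\la\omega_k,\Gamma P^{n-k}h\ra,
\]
and let $\tau_n(h)$ be the part of $T_n(h)$ with $n/4<k\le n$. By \eqref{gamma},
\begin{equation}\label{crude}
\tau_n(h)\le T_n(h)\le C_\alpha\|h\|_\alpha\,n^{\alpha+1}.
\end{equation}

\begin{lemma}\label{L1}
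One has $a_k\le C\omega_k$. For each $\delta>0$ and all large $k$, one has $\omega_k\le C_\delta a_k$ on $\CA_{k,\delta}$. Moreover, there is $q>2$ such that $\|f_{k-1}(y)\|_q^2\le C\omega_k(y)$ for $f\in F$, and
\[
B_n(h)\le\E|X_n(h)-\E X_n(h)|^2\le\|X_n(h)-\E X_n(h)\|_q^2\le CT_n(h).
\]
\end{lemma}

\begin{lemma}\label{L2}
There are $c>0$ and $n_0$ such that, for every $h$, $n\geq n_0$ and $y\in\CA_{n,1/2}$,
\[
\P\{|X_n(h)|^2\geq c\,n^{-d-j}\,\Gamma h(y)\}\geq c.
\]
\end{lemma}

\begin{lemma}\label{L3}
For every moderate $h$ and every $n$,
\begin{equation}\label{absorb}
T_n(h)\le C\big(B_n(h)+\tau_n(h)\big).
\end{equation}
For each $\veps>0$ there are $C_\veps\geq1$ and $n_\veps$ such that, for every moderate $h$ and $n\geq n_\veps$,
\begin{equation}\label{contract}
\E\,\tau_n(U_{3n}\cdots U_1h)\le C_\veps B_{4n}(h)+\veps\,\tau_{4n}(h).
\end{equation}
\end{lemma}

The proofs are in Appendix \ref{appA}. Lemma \ref{L2} is obtained by conditioning on the random weights so that a sum of independent terms remains. This way of deriving necessary conditions on an initial datum is used for kinetic equations in \cite{PR}.

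Lemma \ref{L1} and \eqref{absorb} give $\|X_n\|_q^2\le C(V_n+\tau_n)$. By H\"older's inequality,
\[
V_n\le M^2+C(V_n+\tau_n)\,\P\{|X_n|>M\}^{1-2/q}.
\]
Hence, for each $\veps>0$ there is $\delta(\veps)>0$ such that, for all $n$, $M$ and moderate $h$,
\begin{equation}\label{holder}
\P\{|X_n(h)|>M\}\le\delta(\veps)\quad\Longrightarrow\quad V_n(h)\le2M^2+\veps\,\tau_n(h).
\end{equation}

One more elementary fact will be used. A random polynomial whose values at the points with non-negative integer coordinates are identically distributed is almost surely constant. Indeed, a non-constant polynomial diverges along one of countably many lattice rays.

\subsection{Proof of Theorem \ref{T2}}\label{pT2}
\textbf{Step 1. Construction.} Let $Q\geq0$ be a polynomial on $\R^d$ of given degree, and put $Q_k(x):=Q(kv+\sqrt k\,x)$. Fix a norm on the polynomials of at most that degree. The quantities $P^kQ(0)$ and $k^{d/2+j}\la\omega_k,Q\ra$ are linear functionals of $Q_k$, and so is the latter sum restricted to $\CA_{k,1/2}$. As $k\to+\infty$, these functionals converge to integrals that are strictly positive on non-zero, non-negative polynomials. Compactness and Lemma \ref{L1} then give, for large $k$,
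\begin{equation}\label{poly}
P^kQ(0)\asymp k^{d/2+j}\la\omega_k,Q\ra\asymp k^{d/2+j}\la a_k,Q\ra\asymp\|Q_k\|.
\end{equation}
The upper bounds by $\|Q_k\|$ hold for all $k$.

Take $H\in\CH_j$ and $Q=\Gamma H$. By \eqref{adm} and \eqref{poly}, $T_n(H)=\sum_{k\le n}\la\omega_k,Q\ra$ is bounded. So the partial sums of \eqref{chi} form an $L^2$-bounded martingale, and they converge. Translating $H$ by $x$ multiplies $\|Q_k\|$ by at most $C(1+|x|)^{\deg Q}$. Thus $\E\,\Gamma\chi_0^H(x)$ grows polynomially, and $\mu_H$ is moderate by the Borel--Cantelli lemma. The field $\chi^H$ is linear in the vector of polynomials $(D_iH)_i$, which ranges in a space of countable dimension. It can therefore be chosen measurable in $H$.

From \eqref{chi} one reads $\chi^{PH}=\chi^H$ and
\begin{equation}\label{step}
U_{m+1}(H+\chi^H_m)=PH+\chi^H_{m+1}.
\end{equation}
Consequently $\mu=\int\mu_H\,\pi(dH)$ is invariant whenever $\pi$ is $P$-invariant. Moreover, $P^n\chi^H_{-n}$ is the conditional expectation of $\chi_0^H$ given the weights up to time $-n$. By the reverse martingale theorem and the zero-one law,
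\begin{equation}\label{vanish}
P^n\chi^H_{-n}\to0\quad\text{almost surely}.
\end{equation}
It follows that the law of $P^nh$ under $\mu$ tends to $\pi$, which proves injectivity.

\textbf{Step 2. From stationarity to second moments.} Let $\mu$ be moderate and invariant. By Kolmogorov's extension theorem there is a stationary sequence $(h_n,U_n)_{n\in\Z}$ such that $h_n$ has law $\mu$, $h_n=U_nh_{n-1}$, and $U_n$ is independent of $\CG_{n-1}:=\sigma(h_m,U_m:m\le n-1)$. Call this a \emph{moderate stationary solution}, and put $\CG_{-\infty}:=\bigcap_n\CG_n$.

By \eqref{gamma}, the set $\{\|h\|_\alpha<+\infty\}$ is preserved by the dynamics. So the event that $h_0$ belongs to it is, up to a null set, shift invariant and in $\CG_{-\infty}$. Conditioning on this event gives another stationary solution. In Steps 2--4, whose conclusions are almost sure statements, one may therefore take $\alpha$ non-random.

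Put $X:=(\la f,h_0\ra)_{f\in F}$, and write $V_n,B_n,\tau_n$ for the values of these functionals at $h_{-n}$. Then $V_n=\E[|X|^2|\CG_{-n}]$. Fix $\veps:=4^{-\alpha-2}$ and $\delta:=\delta(\veps/C_\veps)$, and let $n\geq n_\veps$ be a power of $4$. Define
\[
E_n:=\big\{\P(|X|>M\,|\,\CG_{-n})\le\delta\big\}.
\]
Doob's inequality gives $\P(\bigcup_nE_n^c)\le\P\{|X|>M\}/\delta$. By \eqref{contract}, \eqref{holder} and $B_{4n}\le V_{4n}$,
\[
\E[\tau_n|\CG_{-4n}]\le2C_\veps M^2+2\veps\,\tau_{4n}\qquad\text{on }E_{4n}.
\]
Let $N=4^rn$. The event $E:=E_{4n}\cap E_{16n}\cap\dots\cap E_N$ belongs to $\CG_{-4n}$, and iteration yields
\[
\E[\tau_n\mathbf 1_E|\CG_{-N}]\le4C_\veps M^2+(2\veps)^r\tau_N.
\]
By \eqref{crude} and stationarity, the last term tends to zero in probability as $r\to+\infty$. The conditional Markov inequality now gives
\[
\P\{\tau_n>t\}\le\P\{|X|>M\}/\delta+4C_\veps M^2/t\qquad(t,M>0).
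\]
Thus $(\tau_n)$ is tight along the powers of $4$, and so is $(V_n)$ by \eqref{holder}. The reverse martingale theorem, applied to truncations of $|X|^2$, shows that $\liminf V_n\geq\E[|X|^2|\CG_{-\infty}]$. Hence
\begin{equation}\label{second}
\E[|X|^2|\CG_{-\infty}]<+\infty\quad\text{almost surely}.
\end{equation}

\textbf{Step 3. The mean profile.} By stationarity, \eqref{second} holds at every time and for every $F$. Apply the reverse martingale theorem on the events of $\CG_{-\infty}$ where the conditional second moment is bounded. It shows that
\[
H_m:=\lim_{n\to+\infty}P^nh_{m-n}=\E[h_m|\CG_{-\infty}]
\]
exists in $\CX_j$, almost surely and in conditional $L^2$. The sequence $(H_m,h_m,U_m)$ is stationary, and $H_{m+1}=PH_m$.

Let $f$ represent a finite difference of order $r>\alpha$ at some site. By estimate \eqref{kernel} of Appendix \ref{appA},
\[
|\la f,P^nD_ih_{-n}\ra|\le C_f\,n^{(\alpha-r)/2}\,\|h_{-n}\|_\alpha^{1/2},
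\]
which tends to zero in probability. So $D_iH_0$ is a polynomial. Since $P-I$ lowers degrees, $D_iH_m(x)=P^mD_iH_0(x)$ is a polynomial in $m\geq0$. Its values are identically distributed, so it is constant. Therefore $PD_iH_0=D_iH_0$, and $D_iH_m=D_iH_0$ for all $m\in\Z$. Fatou's lemma gives
\[
\sum_k\la a_k,\Gamma H_0\ra\le\liminf B_n\le\liminf V_n<+\infty .
\]
In view of \eqref{poly}, $H_0\in\CH_j$ almost surely.

\textbf{Step 4. If $H_0=0$ almost surely, then $h_0=0$.} The martingale differences $\E[X|\CG_{-k+1}]-\E[X|\CG_{-k}]$ have components $\la fP^{k-1},(U_{-k+1}-P)h_{-k}\ra$. Their orthogonality gives
\[
\sum_{k\geq1}\big\la a_k,\E[\Gamma h_{-k}|\CG_{-\infty}]\big\ra\le\E[|X|^2|\CG_{-\infty}]<+\infty.
\]
By Jensen's inequality, $\E[\Gamma P^{n-k}h_{-n}(y)|\CG_{-\infty}]$ is at most $\E[\Gamma h_{-k}(y)|\CG_{-\infty}]$. By Step 3, it tends to $\Gamma H_{-k}(y)=0$ as $n\to+\infty$. So, almost surely, $\beta_n:=\E[B_n|\CG_{-\infty}]$ is bounded and tends to zero. Iterating \eqref{contract} up to $N=4^rn$ and using the concavity of $t\mapsto1\wedge t$, one gets
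\[
\E[1\wedge\tau_n]\le\E\Big[1\wedge C_\veps\sum_{l\geq1}\veps^{l-1}\beta_{4^ln}\Big]+\E[1\wedge\veps^r\tau_N].
\]
Let $r\to+\infty$ and then $n\to+\infty$. It follows that $\tau_n$, like $B_n$, tends to zero in probability. By Lemma \ref{L1} and \eqref{absorb},
\[
V_n\le\big|\E[X|\CG_{-n}]\big|^2+C(B_n+\tau_n)\to0
\]
in probability. Hence $X=0$, that is, $h_0=0$ in $\CX_j$.

\textbf{Conclusion.} For a general moderate stationary solution, $H_0$ is $\CG_{-\infty}$-measurable. It is therefore independent of all the weights, and its law $\pi$ is $P$-invariant. By \eqref{step},
\[
g_m:=h_m-H_m-\chi_m^{H_m}
\]
is again a moderate stationary solution, and $P^ng_{-n}\to0$ by \eqref{vanish}. Step 4 gives $g_0=0$. Thus $\mu=\int\mu_H\,\pi(dH)$. \qed

\subsection{Proof of Theorem \ref{T3}$(i)$}\label{pT3}
Start the process from $\mu$, and let $\xi$ be independent of it and uniform on $[0,1)^d$. Put $x_n:=-\lfloor nv+\xi\rfloor$, with integer parts taken coordinatewise. The pair formed by $h_n(x_n+\cdot)$ and the fractional part of $nv+\xi$ is a time-homogeneous Markov chain. It is stationary under either hypothesis, since $x_n=0$ when $v=0$. Consequently,
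\[
Y_n:=\big|\big(\la f,h_n(x_n+\cdot)\ra\big)_{f\in F}\big|
\]
is a stationary sequence.

By Birkhoff's theorem, $N^{-1}\sum_{n\le N}\mathbf 1\{Y_n>M\}$ converges almost surely to a limit $Z_M$, and $Z_M\downarrow0$ as the integer $M$ increases. Conditional dominated convergence gives
\[
\frac1N\sum_{n\le N}\P(Y_n>M\,|\,h_0,\xi)\to\E[Z_M|h_0,\xi]\quad\text{almost surely}.
\]
Let $c$ be as in Lemma \ref{L2}. For almost every $(h_0,\xi)$, one can choose $M$ so that the limit is smaller than $c/3$. Then, for every large $N$, some $n\in[N/2,N]$ satisfies $\P(Y_n>M|h_0,\xi)<c$.

Given $y$ with $|y|$ large, take such an $n$ for $N=|y|^2$. Then $y-x_n\in\CA_{n,1/2}$. Conditionally on $(h_0,\xi)$, the variable $Y_n$ has the law of $|X_n(h_0(x_n+\cdot))|$. Lemma \ref{L2} forces $c\,n^{-d-j}\Gamma h_0(y)\le M^2$. Hence $\|h_0\|_{2d+2j}<+\infty$. \qed

\subsection{Proofs of Theorems \ref{T1} and \ref{T3}$(ii)$}\label{pT1}
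Assume \eqref{nd} and let $H\in\CH_j$. The finite differences of $H$ of high order are annihilated by every $D_i$, so they are constant. Thus $H$ is a polynomial, and $\la f,P^mH\ra$ is a polynomial in $m$. It follows that a probability measure $\pi$ on $\CH_j$ is $P$-invariant if and only if it is carried by the solutions of $PH=H$ in $\CX_j$.

If $\mu$ is translation invariant, then so is $\pi$, being the limit of the laws of $P^nh$. The first differences of $H$ are then random polynomials with identically distributed values. So $H$ is linear modulo constants, which proves Theorem \ref{T3}$(ii)$.

Now let $v=0$, and let $H$ be any polynomial with $PH=H$ in $\CX_j$. Then $PD_iH=D_iH$, and only \eqref{adm} has to be examined. It is trivial for constant $H$. Suppose that $H$ has degree $m\geq1$ and leading part $H^*$. Applied to linear functions, \eqref{nd} shows that the vectors $b_i:=\sum_z w_i(z)z$ span $\R^d$. So $\Gamma H$ has degree exactly $2m-2$, with leading part $\sum_i(b_i\cdot\nabla H^*)^2$. By \eqref{poly}, $P^k\Gamma H(0)\asymp k^{m-1}$, and \eqref{adm} amounts to $m<j+d/2$.

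Theorems \ref{T2} and \ref{T3}$(i)$ now give the representation and its uniqueness. The bijection is affine, so the extremal measures correspond to the point masses. \qed

\subsection{Proof of Theorem \ref{T4}}\label{pT4}
Condition \eqref{energy} says that $T_n(h-H)\to0$. If also $P^nh\to H$, then $X_n(h-H)\to0$ in $L^2$ by Lemma \ref{L1}. Sufficiency follows by linearity.

For necessity, one first needs a deterministic inequality. For moderate $g$, put
\[
\Theta_n(g):=\sum_{0\le m<n}\sum_y\omega_n(y)\,\Gamma P^mg(y),
\]
so that $\tau_n\le4^{d+j}\Theta_n$. Fix a small $\delta>0$, let $n$ be large and put $n':=\lceil\delta n\rceil$. Split the sum into four parts.
\begin{itemize}
\item If $|y|>\sqrt n/\delta$, then $\omega_n(y)\le Ce^{-1/(2\delta)}\omega_{4n}(y)$.
\item If $y\in\CA_{n,\delta}$, then $\omega_n(y)\le C_\delta\,a_{2n-m}(y)$ by Lemma \ref{L1}.
\item If $|y|<\delta\sqrt n$ and $m<n'$, then $\omega_n(y)\le C\delta^{d+j}\omega_{n'}(y)$.
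\item If $|y|<\delta\sqrt n$ and $m\geq n'$, then \eqref{gamma} and \eqref{kernel} give
\[
\omega_n(y)\,\Gamma P^mg(y)\le C(\delta n)^{-d/2}\la\omega_n,\Gamma P^{m-n'}g\ra .
\]
There are at most $C(\delta\sqrt n)^d$ such sites, so this part is at most $C\delta^{d/2}\Theta_n$.
\end{itemize}
Hence, for each $\veps>0$ there are $\delta$ and $C'_\veps$ such that, for large $n$,
\begin{equation}\label{theta}
\Theta_n\le C'_\veps B_{2n}+\veps\max(\Theta_{n'},\Theta_n,\Theta_{4n}).
\end{equation}

Suppose now that $g$ is any surface for which $(X_n(g))_n$ is tight. Lemma \ref{L2} with $n=|y|^2$ shows that $\|g\|_\alpha<+\infty$ for $\alpha=2d+2j$. Put $\Theta_n^*:=\max_{m\le n}\Theta_m(g)$. As in \eqref{crude}, $\Theta_n^*=O(n^{\alpha+1})$. Bounding $B_{2n}\le V_{2n}$ by \eqref{holder}, one obtains from \eqref{theta}
\[
\Theta_n^*\le M_\veps+2\veps\,\Theta^*_{4n}\qquad(n\geq1)
\]
for some finite $M_\veps$. Iteration with $\veps=4^{-\alpha-2}$ shows that $\Theta_n(g)$ is bounded. Then $V_n(g)$ is bounded by \eqref{holder}, and so is $\|X_n(g)\|_q$.

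Finally, let the process started from $h$ converge to $\mu_H$. By the $L^q$ bound, means and variances converge too. Thus $P^nh\to H$, and \eqref{var} tends to $\sum_{k,y}\E[f_{k-1}(y)^2]\,\Gamma H(y)$. The functions $\Gamma P^{n-k}(h-H)$ tend to zero pointwise, and they are dominated by $2\Gamma P^{n-k}h+2\Gamma H$. The generalized dominated convergence theorem shows that the variance of $X_n(h-H)$ tends to zero, whence $B_n(h-H)\to0$. The preceding paragraph applies to $g=h-H$, so $\Theta_n(h-H)$ is bounded. Taking upper limits in \eqref{theta} shows that it tends to zero. Now \eqref{absorb} gives \eqref{energy}. \qed

\appendix
\section{Proofs of the lemmas}\label{appA}

\subsection{Proof of Lemma \ref{L1}}
\textbf{Step 1. Averaged kernels.} Write $\hat f(z):=\sum_xf(x)e^{z\cdot x}$. If $\hat f$ vanishes to order $r$ at the origin, then for every $L>0$
\begin{equation}\label{kernel}
|fP^{k-1}(y)|\le C_{f,L}\,k^{-(d+r)/2}e^{-L|y-kv|/\sqrt k}\qquad(k\geq1).
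\end{equation}
This classical estimate follows from the inversion formula
\[
e^{\eta\cdot y}fP^k(y)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\hat f(\eta+\mathrm i\theta)\,\hat p(\eta+\mathrm i\theta)^k\,e^{-\mathrm i\theta\cdot y}\,d\theta .
\]
Indeed, \eqref{basic} gives $|\hat p(\eta+\mathrm i\theta)|\le\exp(\eta\cdot v+C|\eta|^2-c|\theta|^2)$ for $|\eta|\le L$. One then takes $\eta$ of length $L/\sqrt k$ in the direction of $y-kv$. In particular, $a_k\le C\omega_k$.

The same formula with $\eta=0$ yields the local limit theorem and its version for first differences. Let $\phi$ be the centred Gaussian density with the covariance of $p$, and put $x=(y-kv)/\sqrt k$. Uniformly in $y$,
\[
k^{d/2}\,\delta_0P^{k-1}(y)=\phi(x)+o(1),\qquad k^{(d+1)/2}(\delta_{e_i}-\delta_0)P^{k-1}(y)=-\partial_i\phi(x)+o(1).
\]
Neither $\phi$ nor $\nabla\phi$ vanishes away from the origin. Hence $\omega_k\le C_\delta a_k$ on $\CA_{k,\delta}$ for large $k$.

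\textbf{Step 2. A defective renewal inequality.} Put $G(m,y):=\sum_i(w_iP^{m-1}(y))^2$ for $m\geq1$, and $G(0,\cdot):=0$. Then $\Gamma P^{m-1}\delta_y(x)=G(m,y-x)$. By Parseval's identity,
\[
\rho:=\sum_{m,y}G(m,y)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\frac{\E|\hat u(\mathrm i\theta)|^2-|\hat p(\mathrm i\theta)|^2}{1-|\hat p(\mathrm i\theta)|^2}\,d\theta<1 .
\]
The inequality holds because $\E|\hat u(\mathrm i\theta)|^2$ is at most $1$ and has average $\E\sum_zu(z)^2<1$. For $d=1$, the number $1-\rho$ is the constant $\beta$ of \cite{BRS}.

One now uses an inequality of Rio \cite{Rio}: if $q>2$, $Y,Z\in L^q$ and $\E[Z|Y]=0$, then
\[
\|Y+Z\|_q^2\le\|Y\|_q^2+(q-1)\|Z\|_q^2 .
\]
By \eqref{gamma}, $\|(U_1-P)h(y)\|_q^2\le\kappa^{2-4/q}\,\Gamma h(y)$. Fix $q>2$ so close to $2$ that $\lambda:=(q-1)\kappa^{2-4/q}$ satisfies $\lambda\rho<1$, and put $W(k,y):=\|f_k(y)\|_q^2$. If $S$ denotes the double sum in \eqref{rep}, repeated use of Rio's inequality gives, for every real $b$,
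\begin{equation}\label{rio}
\|b+S\|_q^2\le b^2+\lambda\sum_{k=1}^n\sum_yW(k-1,y)\,\Gamma P^{n-k}h(y).
\end{equation}
Take for $h$ the indicator of a site, and $b=\la f,P^nh\ra$. With $K(k,y):=(fP^k(y))^2$ and $*$ denoting space-time convolution, \eqref{rio} becomes $W\le K+\lambda W*G$. Therefore
\[
W\le\sum_{r\geq0}\lambda^rK*G^{*r}.
\]

\textbf{Step 3. Summing the series.} Consider non-negative kernels with finite support at each time. Say that such a kernel has \emph{type $j$} if, for every $L$, it is bounded by
\[
C_L(k+1)^{-d-j}e^{-L|y-kv|/\sqrt{k+1}}.
\]
By \eqref{kernel}, $K$ has type $j$ and $G$ has type $1$. The claim is that $\sum_r\lambda^rK*G^{*r}$ has type $j$ whenever $K$ has.

Only large $k$ need be considered. Fix $\eta$ with $|\eta|=L/\sqrt{k+1}$, and multiply the value of each kernel at $(m,y)$ by $e^{\eta\cdot(y-mv)}$. This operation commutes with convolution. At a time $m\le k$, a tilted kernel of type $j$ has supremum at most $C(m+1)^{-d-j}$ and sum at most $C(m+1)^{-d/2-j}$. By dominated convergence, the total mass of the tilted $G$ up to time $k$ tends to $\rho$, uniformly in the direction of $\eta$. So $\lambda$ times this mass is at most some $\rho'\in(0,1)$ for large $k$.

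In $K*G^{*r}$ at time $k$, one of the $r+1$ factors has duration at least $k/(r+1)$. Bound that factor by its supremum and the others by their masses. The tilted value of $\lambda^rK*G^{*r}$ is then at most
\[
C(r+1)^{d+2}(\rho')^{r-1}\Big(k^{-d-j}+k^{-d-1}\sum_{m\le k}(m+1)^{-d/2-j}\Big)\le C(r+1)^{d+2}(\rho')^{r-1}k^{-d-j}.
\]
Summing over $r$ and choosing $\eta$ in the direction of $y-kv$ proves the claim.

Thus $W(k-1,\cdot)\le C\omega_k$, and \eqref{rio} with $b=0$ gives the upper bound by $T_n$. The lower bound by $B_n$ follows from \eqref{var}, since $\E f_{k-1}=fP^{k-1}$. The claim also shows that
\[
R:=\sum_{r\geq1}G^{*r}
\]
has type $1$, a fact used below. \qed

\subsection{Proof of Lemma \ref{L2}}
Let $n$ be large and $y\in\CA_{n,1/2}$. By Lemma \ref{L1}, some $f\in F$ satisfies $|\E f_{n-1}(y)|^2\geq cn^{-d-j}$, while $\E f_{n-1}(y)^2\le Cn^{-d-j}$. The Paley--Zygmund inequality gives
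\[
\P\{f_{n-1}(y)^2\geq cn^{-d-j}\}\geq c .
\]
Now condition on $U_2,\dots,U_n$. The variable $Z:=\sum_xf_{n-1}(x)\,U_1h(x)$ is a component of $X_n(h)$, and it becomes a sum of independent terms with variance
\[
\sigma^2=\sum_xf_{n-1}(x)^2\,\Gamma h(x)\geq f_{n-1}(y)^2\,\Gamma h(y).
\]
By \eqref{gamma}, each centred term is bounded by $\kappa$ times its standard deviation. The conditional fourth central moment of $Z$ is therefore at most $(3+\kappa^2)\sigma^4$. So, conditionally, $\E Z^4\le C(\E Z^2)^2$. A second use of the Paley--Zygmund inequality shows that $Z^2\geq\sigma^2/2$ with conditional probability at least $c$. Together, the two bounds prove the lemma. \qed

\subsection{Proof of Lemma \ref{L3}}
Fix $N$. For $1\le k\le N$ put $s_k:=\la\omega_k,\Gamma P^{N-k}h\ra$ and $t_k:=\la a_k,\Gamma P^{N-k}h\ra$. These numbers are finite because $h$ is moderate.

\textbf{Step 1. Comparison of scales.} Let $3k/2\le l\le\min(4k,N)$. By \eqref{gamma} and \eqref{kernel},
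\[
\Gamma P^{N-k}h(y)\le P^{l-k}\Gamma P^{N-l}h(y)\le Ck^{d/2+j}e^{|y-kv|/\sqrt l}\,s_l .
\]
Since $1-\sqrt{2/3}>1/6$, it follows that
\[
\omega_k(y)\,\Gamma P^{N-k}h(y)\le Cs_l\,k^{-d/2}e^{-|y-kv|/(6\sqrt k)}.
\]
Summation over all $y$ gives
\begin{equation}\label{up}
s_k\le Cs_l .
\end{equation}
Summation over $y\notin\CA_{k,\delta}$ gives at most $\veps s_l$, if $\delta$ is small and $k$ is large. On $\CA_{k,\delta}$ one uses Lemma \ref{L1}. Hence
\begin{equation}\label{small}
s_k\le C_\veps t_k+\veps s_{4k}\qquad(k_\veps\le k\le N/4).
\end{equation}

\textbf{Step 2. Proof of \eqref{absorb}.} Take $N=n$ and $\veps=1/2$, and let $\Sigma$ be the sum of the $s_k$ over $k_{1/2}\le k\le n/4$. Summing \eqref{small} gives $\Sigma\le CB_n+(\Sigma+\tau_n)/2$, so $\Sigma\le2CB_n+\tau_n$. The number of terms with $k<k_{1/2}$ is bounded. Each is at most $C(\Sigma+\tau_n)$, by a bounded number of applications of \eqref{up} with $l=4k$.

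\textbf{Step 3. Proof of \eqref{contract}.} Take $N=4n$ and put $h_i:=U_i\cdots U_1h$. In the decomposition
\[
P^mh_t=P^{m+t}h+\sum_{i=0}^{t-1}P^{m+t-i-1}(U_{i+1}-P)h_i,
\]
the variables $(U_{i+1}-P)h_i(z)$ are centred and orthogonal, with variances $\E\,\Gamma h_i(z)$. Therefore
\[
\E\,\Gamma P^mh_t(y)=\Gamma P^{m+t}h(y)+\sum_{i=0}^{t-1}\sum_zG(m+t-i,z-y)\,\E\,\Gamma h_i(z).
\]
Substitute the case $m=0$ repeatedly into the right-hand side. For $t=3n$ and $m=n-k$, this gives
\[
\E\,\Gamma P^{n-k}h_{3n}(y)\le\Gamma P^{N-k}h(y)+\sum_{l=n+1}^{N}\sum_zR(l-k,z-y)\,\Gamma P^{N-l}h(z).
\]
If $n/4<k\le n<l\le4n$, then $\omega_k(y)\le Cl^{-d-j}e^{-|y-kv|/\sqrt l}$. Since $R$ has type $1$, its bound with $L=2$ yields
\[
\sum_y\omega_k(y)R(l-k,z-y)\le C(l-k)^{-d/2-1}\omega_l(z).
\]
Summing over $k$, one obtains
\[
\E\,\tau_n(h_{3n})\le\sum_{n/4<k\le n}s_k+C\sum_{l=n+1}^{4n}(l-n)^{-1/2}s_l .
\]
For large $n$, the first sum is at most $C_\veps B_{4n}(h)+\veps\tau_{4n}(h)$ by \eqref{small}. For $n<l\le2n$, \eqref{up} compares $s_l$ with every $s_{l'}$ such that $3n\le l'\le4n$. Averaging over $l'$ gives $s_l\le C\tau_{4n}(h)/n$. For $l>2n$, the coefficient $(l-n)^{-1/2}$ is at most $n^{-1/2}$. So the second sum is at most $Cn^{-1/2}\tau_{4n}(h)$, and \eqref{contract} follows after renaming $\veps$. \qed

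\section{An invariant measure of exponential growth}\label{appB}
The following example uses the second moment method for directed polymers, as in \cite{Bol}. Let $d\geq3$, $\Lambda=\{0,\pm e_1,\dots,\pm e_d\}$ and $p(e_1)\neq p(-e_1)$. Put $\gamma:=\log(p(-e_1)/p(e_1))$ and $H(x):=e^{\gamma x_1}$, so that $PH=H$. Choose $u$ with covariance matrix of maximal rank and with $|u(z)-p(z)|\le\veps p(z)$. Then \eqref{basic} and \eqref{nd} hold.

The sequence $n\mapsto U_m\cdots U_{m-n+1}H(x)/H(x)$ is a martingale with mean one. Since $\E[u(z)u(z')]\le(1+\veps^2)p(z)p(z')$, its second moment is at most $\E(1+\veps^2)^J$. Here $J$ is the number of meetings of two independent walks from $x$ with step law $p(z)e^{\gamma z_1}$. As $d\geq3$, the variable $J$ is geometric, and the bound is finite for small $\veps$.

The limits $h_m:=\lim_nU_m\cdots U_{m-n+1}H$ then form a stationary solution with mean $H$. The law of $e^{-2\gamma x_1}\Gamma h_0(x)$ does not depend on $x$, and its mean is at least $\Gamma H(0)>0$. Hence the law of $h_0$ is invariant and is not moderate.

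\end{document}
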